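# Simple grammar unification, with an application to session type inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations, up to bisimilarity, between words of a simple grammar in which some symbols stand for unknown processes. If solutions must be terminating (every reachable state is normed), solvability is decidable in polynomial space. The proof is a reduction to word equations and covers nondeterministic grammars as well. Without termination the problem is undecidable, already for a fixed grammar, one unknown, and two equations with known right-hand sides. As an application, we consider procedures that are polymorphic in the continuations of their channels. Inference of terminating context-free session types is decidable for such procedures with no type annotations, whereas inference of unrestricted types is undecidable.

*Keywords:* simple grammars, bisimulation, unification, session types.

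## 1. Introduction

An equivalence problem asks whether two given processes behave alike. A *unification* problem asks whether they can be made to behave alike by filling in some missing parts. When the missing parts all lie on one side of the equations, one speaks of *matching*.

We study these problems for simple grammars, that is, deterministic context-free grammars in Greibach normal form. Poças, Silva and Vasconcelos [19] decide bisimilarity of simple grammars in time polynomial in their size and valuation. Their algorithm rests on a description of the solutions of $X\alpha\sim Y\beta$, where the suffixes $\alpha,\beta$ are unknown. Here an unknown may occur anywhere: in front of other symbols, several times, or inside a production.

The motivation comes from context-free session types [20], which extend session types with a sequential composition $T;U$. A procedure that receives a tree has type $\forall\kappa.\,(\mathit{Tree};\kappa)\to\kappa$, and its recursive calls instantiate the continuation $\kappa$ in different ways. Checking such a signature is an equivalence problem. Finding it is a unification problem, modulo associativity, distributivity over choices, and unfolding of recursion. Since inference for polymorphic recursion is undecidable in general [9, 13], existing approaches rely on help from the programmer [1, 15, 20]. To our knowledge, the decidability of the underlying unification problem has not been determined.

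The answer depends on termination. Call a process *terminating* if it can finish from every state it can reach. It may still have infinite runs, as the tree protocol does.

**Theorem 1.1.** *The existence of a terminating solution to a system of equations over context-free processes is decidable in PSPACE. If such a solution exists, one is given by a normed context-free grammar, which is simple when the system is deterministic.*

**Theorem 1.2.** *There is a simple grammar with words $A,B,\delta$ for which it is undecidable, given a word $\gamma$, whether the equations*
$$\xi A\sim\gamma,\qquad \xi B\sim\delta$$
*have a solution $\xi$. This holds whether $\xi$ ranges over words of simple grammars, over all processes, or over any class in between.*

We apply both results to a first-order calculus with recursive procedures, concurrency and duality.

**Theorem 1.3.** *Typability of programs with terminating context-free session types is NP-hard and in PSPACE. Typability with arbitrary context-free session types is undecidable.*

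### 1.1. Related work

Sequential composition substitutes a continuation at all the exits of a tree. An unknown session type is therefore a unary second-order variable, which may use its argument many times. On finite terms, second-order unification is undecidable [8], even with unary variables [5], while second-order matching is decidable [11]. Context unification, where the argument is used exactly once, is in PSPACE [12]. These results do not settle our problems, whose solutions may be infinite, non-regular trees.

Padovani [15] obtains inference for context-free session types by having programs mark where sequential compositions are split. Almeida, Mordido and Vasconcelos [1] study local inference of type arguments. For richer type languages, equivalence is decidable up to pushdown session types [7] and undecidable for higher-order recursion schemes [21]. Theorem 1.2 shows that matching becomes undecidable much earlier.

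| Simple grammars | terminating | unrestricted |
|---|---|---|
| bisimilarity | P [10] | EXPTIME [19] |
| matching | **NP-complete** | **undecidable** |
| unification | **NP-hard, in PSPACE** | **undecidable** |

*Figure 1. Contributions of this paper are in bold.*

We use three known ideas. Unique prime decomposition of normed processes underlies the algorithm of Hirshfeld, Jerrum and Moller [10]. Guessing identifications and an ordering of constants comes from the combination method of Baader and Schulz [2]. Running two simple grammars side by side, with a sink for mismatches, goes back to Friedman [6].

### 1.2. Paper outline and technical contributions

Section 2 defines the problems. Section 3 proves the observation behind the algorithm: a choice factors as one prime followed by a suffix shared by all its branches. Section 4 uses this to replace each choice by one letter and a few word equations.

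Section 5 proves the reduction correct and gives a converse reduction. It also shows that matching over normed grammars is NP-complete.

Section 6 proves Theorem 1.2, using two equations whose solution must follow two stacks at once. Section 7 treats session types, and Section 8 lists what remains open.

## 2. Background

### 2.1. Processes and grammars

Terminals are either *positive* or *negative*, and an involution $a\mapsto\bar a$ exchanges the two kinds. Polarity is needed only for session type duality.

**Definition 2.1 (Process).** A *process* is a state of a finitely branching transition system labelled by terminals. It is *terminated*, written $\varepsilon$, if it has no transitions. We use three operations.

- The composition $pq$ is $q$ if $p$ is terminated. Otherwise it has a transition $pq\xrightarrow{a}p'q$ for each $p\xrightarrow{a}p'$.
- The choice $\sum_{j\in J}a_jp_j$, for finite nonempty $J$, has an $a_j$-transition to $p_j$ for each $j$.
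- The dual $\bar p$ is obtained by replacing every label $a$ by $\bar a$.

Bisimilarity $\sim$ is a congruence for these operations. Modulo $\sim$, composition is associative with unit $\varepsilon$, and $\overline{pq}\sim\bar p\,\bar q$.

A *grammar* has finitely many productions $X\xrightarrow{a}\alpha$, where $\alpha$ is a word of nonterminals, and at least one production for each nonterminal. It is *simple* if there is at most one production for each pair $X,a$. Words are processes, with transitions $X\beta\xrightarrow{a}\alpha\beta$, and concatenation agrees with composition.

**Definition 2.2 (Norm, terminating process).** The *norm* $\|p\|$ is the length of a shortest path from $p$ to a terminated process, or $\infty$ if there is none. A process is *terminating* if every process reachable from it has finite norm. A grammar is *normed* if all its nonterminals have finite norm.

The norm is additive and invariant under $\sim$. All words of a normed grammar are terminating. If $\|p\|=\infty$, then $pq\sim p$.

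### 2.2. Systems of equations

**Definition 2.3 (System, solution).** A *term* is a word of unknowns $\xi$ and dual unknowns $\bar\xi$. A *system* is a finite set of equations of two kinds:

- *sequential equations* $\alpha\doteq\beta$, between terms;
- *choice equations* $\alpha\doteq\sum_{j\in J}a_j\alpha_j$, where $\alpha,\alpha_j$ are terms and the $a_j$ all have the same polarity.

A system is *deterministic* if the terminals within each choice equation are distinct. A *solution* assigns processes to the unknowns so that the two sides of every equation are bisimilar. It is *terminating* if all the assigned processes are.

Nonterminals need no separate treatment, because their productions determine them.

**Proposition 2.4 (Grammars as systems).** *Regard each nonterminal $X$ of a grammar as an unknown, subject to $X\doteq\sum_{X\xrightarrow{a}\alpha}a\alpha$. Every solution $f$ satisfies $f(X)\sim X$.*

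*Proof.* The relation $\{(\beta,p):p\sim f(\beta)\}$ is a bisimulation. If $\beta=\varepsilon$, both sides are terminated. If $\beta=X\beta'$, then $f(X)$ is not terminated. Up to $\sim$, the transitions of $f(X)f(\beta')$ are therefore exactly the $a$-transitions to $f(\alpha\beta')$, for $X\xrightarrow{a}\alpha$. ∎

### 2.3. Word equations

In a word equation, variables range over finite words and equality is literal. Solvability was shown decidable by Makanin [14]. We use the following refinements.

**Theorem 2.5 (Word equations).**

1. *Solvability of systems of word equations, with each variable constrained by a finite automaton, is in PSPACE* [17, 3].
2. *If an unconstrained system of size $n$ has a solution of total length $N$, it has a solution given by straight-line programs of size polynomial in $n$ and $\log N$* [18]. *Such a solution can be verified in polynomial time* [16].

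## 3. Primes and choices

Let $\mathbb M$ be the monoid of terminating processes modulo $\sim$. An element other than $\varepsilon$ is *prime* if it is not a product of two elements other than $\varepsilon$.

The next two lemmas are standard for the words of one normed grammar [10]. We prove them for all of $\mathbb M$, since a solution need not come from any grammar known in advance.

**Lemma 3.1 (Right cancellation).** *If $p,q,r$ are terminating and $pr\sim qr$, then $p\sim q$.*

*Proof.* Fix $r$ and consider all terminating pairs $(p,q)$ with $pr\sim qr$. Additivity gives $\|p\|=\|q\|$, so either both are terminated or neither is. In the second case, a transition $p\xrightarrow{a}p'$ gives $pr\xrightarrow{a}p'r$. This is matched by some $qr\xrightarrow{a}q'r$ with $q\xrightarrow{a}q'$ and $p'r\sim q'r$. By symmetry, the pairs form a bisimulation. ∎

**Lemma 3.2 (Unique factorization).** *$\mathbb M$ is the free monoid on its primes.*

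*Proof.* Factorizations exist by induction on the norm.

For uniqueness, suppose $Pp\sim Qq$ with $P,Q$ prime and $\|P\|\ge\|Q\|$. Take a path $Qq\xrightarrow{u}q$ with $|u|=\|Q\|$. Since $|u|\le\|P\|$, a matching path has the form $Pp\xrightarrow{u}rp$, where $P\xrightarrow{u}r$. Hence $q\sim rp$ and $Pp\sim Qrp$. Lemma 3.1 gives $P\sim Qr$. As $P$ is prime, $r=\varepsilon$. Thus $P\sim Q$ and $p\sim q$, and we conclude by induction on the norm. ∎

Duality is a norm-preserving automorphism of $\mathbb M$, so it permutes the primes. Freeness takes care of sequential equations. The following lemma takes care of choices.

**Lemma 3.3 (Splitting a choice).** *Let $P$ be prime and let $g,p_j$ be terminating. If $Pg\sim\sum_{j\in J}a_jp_j$, then there are terminating $y_j$ such that*
$$p_j\sim y_jg\quad(j\in J),\qquad P\sim\sum_{j\in J}a_jy_j .$$

*Proof.* As $P$ is not terminated, the $j$-th transition of the choice is matched by $Pg\xrightarrow{a_j}y_jg$ for some $P\xrightarrow{a_j}y_j$. So $p_j\sim y_jg$.

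Conversely, let $P\xrightarrow{a}y$. Then $Pg\xrightarrow{a}yg$ is matched by some summand $j$. Hence $a=a_j$ and $yg\sim p_j\sim y_jg$. Lemma 3.1 gives $y\sim y_j$. ∎

## 4. The reduction to word equations

### 4.1. Rough description of the reduction

Consider the system
$$I\doteq \mathsf{int}\,\varepsilon,\qquad \xi I\doteq \mathsf{leaf}\,I+\mathsf{node}\,\xi I\xi I .$$
Name the first primes of the two choices $c_1$ and $c_2$. The first equation forces $I=c_1$. Following Lemma 3.3, replace the second by
$$\xi I=c_2G,\qquad I=Y_1G,\qquad \xi I\xi I=Y_2G .$$
These word equations have the solution $\xi=c_2$, $G=c_1$, $Y_1=\varepsilon$, $Y_2=c_2c_1c_2$. The values of $Y_1,Y_2$ supply the productions
$$c_2\xrightarrow{\mathsf{leaf}}\varepsilon,\qquad c_2\xrightarrow{\mathsf{node}}c_2c_1c_2 .$$
We have recovered the tree protocol, an infinite-state process, from a solution in finite words.

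In general we must also guess which choices begin with the same prime, and ensure that the resulting grammar is normed.

### 4.2. Full description of the reduction

Let $\mathcal E$ be a system with choice equations
$$\alpha_i\doteq\sum_{j\in J_i}a_{ij}\alpha_{ij}\qquad(1\le i\le n).$$
Dualizing both sides where necessary, assume that all $a_{ij}$ are positive.

**Definition 4.1 (Guess).** A *guess* $\theta$ consists of:

1. a letter $c_i\in\{1,\dots,n\}$ for each $i$;
2. for all $i,i'$ with $c_i=c_{i'}$ and each $j\in J_i$, a *partner* $j'\in J_{i'}$ with $a_{i'j'}=a_{ij}$;
3. an index $j_i\in J_i$ for each $i$.

Put $C=\{c_1,\dots,c_n\}$ and let $\bar C$ be a disjoint copy. Duality acts on words over $C\cup\bar C$ letter by letter, without reversal.

**Definition 4.2 (Word system).** The variables of $W(\mathcal E,\theta)$ are the unknowns of $\mathcal E$ and fresh variables $G_i,Y_{ij}$. They range over $(C\cup\bar C)^*$, subject to the following conditions.

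- **(W1)** $\alpha=\beta$, for each sequential equation $\alpha\doteq\beta$.
- **(W2)** $\alpha_i=c_iG_i$ and $\alpha_{ij}=Y_{ij}G_i$, for all $i,j$.
- **(W3)** $Y_{ij}=Y_{i'j'}$, whenever $c_i=c_{i'}$ and $j'$ is the partner of $j$.
- **(W4)** $Y_{ij_i}$ contains only letters $c$ and $\bar c$ with $c<c_i$.

The algorithm answers 'YES' if $W(\mathcal E,\theta)$ is solvable for some $\theta$, and 'NO' otherwise.

## 5. Correctness of the reduction

### 5.1. 'YES'-soundness

**Theorem 5.1 ('YES'-soundness).** *If $W(\mathcal E,\theta)$ has a solution $h$, then $h$ is a solution of $\mathcal E$ in a normed grammar with nonterminals $C\cup\bar C$. The grammar is simple if $\mathcal E$ is deterministic.*

*Proof.* Take the productions
$$c_i\xrightarrow{a_{ij}}h(Y_{ij}),\qquad \bar c_i\xrightarrow{\bar a_{ij}}\overline{h(Y_{ij})}\qquad(1\le i\le n,\ j\in J_i).$$
If $c_i=c_{i'}$, then (W3), applied in both directions, shows that $i$ and $i'$ contribute the same set of productions. So the productions of $c_i$ are exactly those contributed by $i$. In particular, the grammar is simple if $\mathcal E$ is deterministic. By construction, the word $\bar w$ behaves as the dual of the word $w$.

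Sequential equations hold by (W1). By (W2), the word $h(\alpha_i)=c_ih(G_i)$ has exactly the transitions
$$h(\alpha_i)\xrightarrow{a_{ij}}h(Y_{ij})h(G_i)=h(\alpha_{ij})\qquad(j\in J_i).$$
Hence the choice equations hold.

Finally, by (W4), each of $c_i,\bar c_i$ has a production that uses only smaller letters and their duals. By induction on $c_i$, all nonterminals have finite norm. ∎

### 5.2. 'NO'-soundness

**Theorem 5.2 ('NO'-soundness).** *If $\mathcal E$ has a terminating solution $f$, then $W(\mathcal E,\theta)$ is solvable for some $\theta$.*

*Proof.* We work in $\mathbb M$. Each $f(\alpha_i)$ has a transition, so $f(\alpha_i)=P_ig_i$ with $P_i$ prime. Lemma 3.3 gives elements $y_{ij}$ such that
$$f(\alpha_{ij})=y_{ij}g_i,\qquad P_i=\sum_{j\in J_i}a_{ij}y_{ij}.\tag{1}$$
Define $\theta$ as follows.

1. Number the distinct primes among $P_1,\dots,P_n$ in order of nondecreasing norm. Let $c_i$ be the number of $P_i$.
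2. If $c_i=c_{i'}$, the two choices for $P_i$ and $P_{i'}$ in (1) are bisimilar. For each $j$, choose a partner $j'$ with $a_{i'j'}=a_{ij}$ and $y_{i'j'}=y_{ij}$.
3. Choose $j_i$ with $\|y_{ij_i}\|=\|P_i\|-1$.

The initial transitions of every $P_i$ are positive, so no $\bar P_i$ equals any $P_{i'}$. By Lemma 3.2 there is a monoid morphism $\pi:\mathbb M\to(C\cup\bar C)^*$ with
$$\pi(P_i)=c_i,\qquad\pi(\bar P_i)=\bar c_i,\qquad\pi(Q)=\varepsilon\ \text{ for every other prime }Q .$$
It commutes with duality.

Put $h(\xi)=\pi(f(\xi))$, $h(G_i)=\pi(g_i)$ and $h(Y_{ij})=\pi(y_{ij})$. Conditions (W1)–(W3) are images under $\pi$ of equalities in $\mathbb M$. Every prime factor of $y_{ij_i}$ has norm less than $\|P_i\|$, which gives (W4). ∎

### 5.3. Complexity

Theorem 2.5 does not allow our duality operation, so we remove it first.

**Lemma 5.3 (Removing duality).** *Solvability of $W(\mathcal E,\theta)$ reduces in nondeterministic polynomial time to solvability of word equations with regular constraints.*

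*Proof.* Give letters of $C$ sign $0$ and letters of $\bar C$ sign $1$. Let $d^\circ\in C$ be the letter underlying $d$, and let $\natural$ be a fresh letter. For a nonempty word $w=d_1\cdots d_k$ define
$$\operatorname{core}(w)=d_1^\circ\,\natural^{e_1}\,d_2^\circ\cdots\natural^{e_{k-1}}\,d_k^\circ,$$
where $e_l=1$ if $d_l,d_{l+1}$ have different signs and $e_l=0$ otherwise. Three facts follow from the definition.

- Taking the first sign and the core is a bijection from nonempty words onto $\{0,1\}\times K$, where $K=C(\{\varepsilon,\natural\}C)^*$. The first and last signs differ exactly when the core contains an odd number of $\natural$.
- Duality preserves the core and flips the first and last signs.
- $\operatorname{core}(uv)=\operatorname{core}(u)\,\natural^e\operatorname{core}(v)$, where $e$ is determined by the last sign of $u$ and the first sign of $v$.

Guess which variables are empty and delete them. Guess the first and last sign of every other variable. Introduce a variable for its core, constrained to $K$ and to the corresponding parity of $\natural$.

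Each nonempty side of an equation now has a known first sign, and its core is a word in constants and core variables. Reject if some equation has exactly one empty side, or has sides with different first signs. Otherwise equate the cores. Condition (W4) becomes a restriction on the alphabet of a core. By the three facts, the new system is solvable exactly when the old one has a solution that agrees with the guesses. ∎

*Proof of Theorem 1.1.* Guesses and word systems have polynomial size. By Lemma 5.3 and Theorem 2.5(1), we can test all of them in polynomial space. Theorems 5.1 and 5.2 give correctness and the form of the solution. ∎

The use of word equations cannot be avoided. A *linear constant restriction* [2] orders the constants as $c_1,\dots,c_k$ and gives each variable $X$ a bound $r(X)$. The value of $X$ may contain $c_i$ only if $i<r(X)$.

**Theorem 5.4 (Converse reduction).** *For systems with positive terminals and no dual unknowns, terminating solvability is equivalent to solvability of word equations with linear constant restrictions, under nondeterministic polynomial-time reductions.*

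*Proof.* For such systems, erasing $\bar C$ preserves solutions of $W(\mathcal E,\theta)$, and (W4) is a linear constant restriction. This gives one reduction.

For the other, regard both variables and constants as unknowns, and the word equations as sequential equations. Let $\Pi_i$ be the product of the variables $X$ with $r(X)\le i$. Using distinct terminals, add
$$E\doteq e\,\varepsilon,\qquad E'\doteq e'\varepsilon,\qquad c_i\doteq a_i\,\Pi_iE+b_i\,\Pi_iE' .$$
In a solution in words, the value of $\Pi_i$ uses only $c_1,\dots,c_{i-1}$. The added equations then define terminating processes $c_i$ by induction on $i$, and we obtain a terminating solution.

Conversely, take a terminating solution and write $c_i=Pg$ with $P$ prime. By Lemma 3.3, $g$ is a common suffix of $\Pi_iE$ and $\Pi_iE'$. Since $E,E'$ are distinct primes, $g=\varepsilon$. So the $c_i$ are primes, and their initial terminals show that they are distinct. If $r(X)\le i$, then $\|X\|<\|c_i\|$, so $c_i$ is not a factor of $X$. Erasing all primes other than $c_1,\dots,c_k$ gives a solution in words. ∎

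An instance of *matching* consists of a grammar and equations $\alpha_k\sim\gamma_k$. Here $\gamma_k$ is a word of nonterminals, and $\alpha_k$ is a word of nonterminals and unknowns.

**Theorem 5.5 (Normed matching).** *Matching over normed context-free grammars is NP-complete. Hardness holds for simple grammars.*

*Proof.* Regard all terminals as positive and turn the instance into a system by Proposition 2.4.

In any solution, each unknown that occurs in $\alpha_k$ is a factor of the terminating process $\gamma_k$. All factors have finite norm. Every state reachable in a factor, followed by the remaining factors, is reachable in the product. So the factors are terminating.

Norms in a normed grammar are at most exponential in its size. Hence all the processes used in the proof of Theorem 5.2 have at most exponential norm. Their images under $\pi$ have at most exponential length.

Guess $\theta$ and a compressed solution of (W1)–(W3) over $C$, and verify it, using Theorem 2.5(2). Acceptance is sound because the proof of Theorem 5.1 uses (W4) only to obtain normedness.

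For hardness, it is NP-complete to decide whether a word of variables has a given word as a homomorphic image [4]. Represent each letter $a$ by a nonterminal with the single production $X_a\xrightarrow{a}\varepsilon$. These are distinct primes, so Lemma 3.2 makes the two problems equivalent. ∎

## 6. Undecidability without termination

### 6.1. A machine as two words

A *two-stack machine* has states $Q_1\uplus Q_2\uplus\{\mathsf{yes},\mathsf{no}\}$ and disjoint stack alphabets $\Gamma_1,\Gamma_2$. An *instruction* is a pair $t=(q,Y)\in Q_i\times\Gamma_i$. It applies in state $q$ when $Y$ is on top of stack $i$. It replaces $Y$ by a word $\rho_t\in\Gamma_i^*$ and moves to a state $q_t\in Q_{3-i}\cup\{\mathsf{yes},\mathsf{no}\}$.

The machine starts in $q_0\in Q_1$, with its input on stack 1 and a fixed word $\beta_0$ on stack 2. We require that it enter $\mathsf{no}$ only with both stacks empty. Such machines simulate Turing machines: idle steps enforce the alternation of stacks, and bottom markers allow the stacks to be emptied. Fix a machine for which the inputs leading to $\mathsf{yes}$ and those leading to $\mathsf{no}$ are recursively inseparable.

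Let $\Sigma$ be the set of instructions. The *machine nonterminals* are the stack symbols and the symbols $[q]$ for $q\ne\mathsf{no}$. Put $[\mathsf{no}]=\varepsilon$. Each $t=(q,Y)$ gives two *proper* productions:
$$Y\xrightarrow{t}[q_t]\rho_t,\qquad [q]\xrightarrow{t}\varepsilon .$$
Write $\alpha\overset{w}{\Rightarrow}\beta$ for a path that uses only proper productions. Let $\sigma_1$ be the input and let $\sigma_2=[q_0]\beta_0$. Put $\chi_i(w)=1$ if $\sigma_i\overset{w}{\Rightarrow}\varepsilon$, and $\chi_i(w)=0$ otherwise. Let $R$ be the set of words that label proper paths from both $\sigma_1$ and $\sigma_2$.

**Lemma 6.1 (Simulation).** *If the machine reaches $\mathsf{no}$, then $\chi_1(w)=\chi_2(w)=1$ for some $w$. If it reaches $\mathsf{yes}$, there is no such $w$, and $R$ is finite.*

*Proof.* Represent a configuration with state $q\in Q_i$ and stacks $\alpha_1,\alpha_2$ by the word $\alpha_i$ on side $i$ and the word $[q]\alpha_{3-i}$ on the other side. The pair $\sigma_1,\sigma_2$ represents the initial configuration.

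Side $i$ can properly read only instructions for its top symbol. The other side can properly read only instructions for $q$. So the only letter both can read is the next instruction. If that instruction does not halt, reading it yields the representation of the next configuration. Hence $R$ consists of the prefixes of the run.

Before halting, one side starts with a state symbol and is nonempty. On entering $\mathsf{no}$, both sides are empty. On entering $\mathsf{yes}$, one side starts with $[\mathsf{yes}]$, which has no proper production. ∎

### 6.2. The equations

Add terminals $\#,c,d$ and the following productions, where $t$ ranges over $\Sigma$:
$$
\begin{aligned}
&A\xrightarrow{d}A, && H\xrightarrow{c}\varepsilon,\\
&Z\xrightarrow{t}Z, && Z\xrightarrow{\#}HA,\\
&E_1\xrightarrow{t}Z, && E_1\xrightarrow{\#}A,\\
&E_2\xrightarrow{t}Z, && E_2\xrightarrow{\#}HHA.
\end{aligned}
$$
For each machine nonterminal $N$, add $N\xrightarrow{\#}HA$. Also add $N\xrightarrow{t}Z$ for every $t$ on which $N$ has no proper production. The resulting grammar is simple and does not depend on the input. Put
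$$B=HA,\qquad\gamma=\sigma_1E_1,\qquad\delta=\sigma_2E_2 .$$

For $k:\Sigma^*\to\mathbb N$, let $T(k)$ be the following deterministic process. After any $w\in\Sigma^*$ it offers exactly $\Sigma\cup\{\#\}$, and $\#$ leads to $H^{k(w)}A$. Since $A$ and $Z$ have infinite norm, they absorb whatever follows them. Reading off the productions gives
$$\gamma\sim T(1-\chi_1),\qquad\delta\sim T(1+\chi_2).\tag{2}$$

**Lemma 6.2 (No solution).** *If the machine reaches $\mathsf{no}$, no process $\xi$ satisfies $\xi A\sim\gamma$ and $\xi B\sim\delta$.*

*Proof.* Suppose $pA\sim T(k)$ and $pB\sim T(k')$. Then $p$ is not terminated, because $A$ does not offer $\#$. So for each $x\in\Sigma\cup\{\#\}$ there is a transition $p\xrightarrow{x}p'$. As $T(k)$ and $T(k')$ are deterministic, $p'A$ and $p'B$ are bisimilar to their respective $x$-successors.

Take $w$ with $\chi_1(w)=\chi_2(w)=1$, and apply this observation along $w\#$, starting from a solution $\xi$. By (2), we reach a process $p'$ with
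$$p'A\sim A,\qquad p'HA\sim HHA .$$
If $p'$ is terminated, the second equation says $HA\sim HHA$, which is false. Otherwise the first equation says that $p'$ offers only $d$, and the second that it offers only $c$. This is again a contradiction. ∎

**Lemma 6.3 (Simple solution).** *If the machine reaches $\mathsf{yes}$, some word $\xi$ of a simple grammar satisfies both equations.*

*Proof.* Extend the grammar by
$$D_1\xrightarrow{\#}\varepsilon,\qquad D_2\xrightarrow{\#}H,\qquad D_i\xrightarrow{t}Z\quad(t\in\Sigma).$$
For each of the finitely many $w\in R$, add a nonterminal $X_w$ with productions
$$
X_w\xrightarrow{t}
\begin{cases}
X_{wt}&\text{if }wt\in R,\\
\alpha D_i&\text{if }wt\notin R\text{ and }\sigma_i\overset{wt}{\Rightarrow}\alpha,\\
Z&\text{otherwise,}
\end{cases}
\qquad
X_w\xrightarrow{\#}
\begin{cases}
\varepsilon&\text{if }\chi_1(w)=1,\\
H&\text{if }\chi_2(w)=1,\\
HA&\text{otherwise.}
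\end{cases}
$$
The cases are disjoint by Lemma 6.1, and $i$ is unique by the definition of $R$. So the grammar is simple.

Let $\xi=X_\varepsilon$. After reading $w\in\Sigma^*$, it is in state $X_w$ if both sides can read $w$ properly. It is in state $\alpha D_i$ if only side $i$ can, where $\sigma_i\overset{w}{\Rightarrow}\alpha$. Otherwise its state starts with $Z$.

In all cases the state offers exactly $\Sigma\cup\{\#\}$. The following table gives its $\#$-successor $p$, up to $\sim$.

| | $p$ | $pA$ | $pB$ |
|---|---|---|---|
| $\chi_1(w)=1$ | $\varepsilon$ | $A$ | $HA$ |
| $\chi_2(w)=1$ | $H$ | $HA$ | $HHA$ |
| otherwise | $HA$ | $HA$ | $HA$ |

Thus $\xi A\sim T(1-\chi_1)$ and $\xi B\sim T(1+\chi_2)$, and (2) concludes the proof. ∎

*Proof of Theorem 1.2.* Only $\gamma$ depends on the input. For any class of solutions as in the statement, Lemmas 6.2 and 6.3 show that a decision procedure would separate the inputs leading to $\mathsf{yes}$ from those leading to $\mathsf{no}$. ∎

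A proposed simple solution can be checked with the algorithm of [19]. Consequently, no computable function of $|\gamma|$ bounds the size of the smallest simple solution.

## 7. Context-free session types

### 7.1. Types and programs

We use the syntax of [19], with base message types $M$ and nonempty label sets $L$:
$$T::=\ ?M\mid\ !M\mid\oplus\{\ell:T_\ell\}_{\ell\in L}\mid\&\{\ell:T_\ell\}_{\ell\in L}\mid\mathsf{skip}\mid T;T\mid a\mid\mu a.T .$$
Each closed contractive type denotes a word of a simple grammar, and type equivalence $\simeq$ is bisimilarity of these words [19]. A type is *terminating* if its word is. We take $!M$ and $\oplus\ell$ as positive terminals, with duals $?M$ and $\&\ell$.

Conversely, consider a simple grammar in which each nonterminal offers either one message, or only $\oplus$-labels, or only $\&$-labels. Every word of this grammar denotes a type. To obtain it, expand the productions, binding each nonterminal by $\mu$ on its first occurrence along a branch.

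A *program* is a finite set of mutually recursive definitions $f(x_1,\dots,x_k)=s$, where the $x_i$ are channels. Statements abstract from data:
$$
\begin{aligned}
s::=\ &\mathsf{done}\mid s;s\mid s\ \mathsf{or}\ s\mid x!M\mid x?M\mid x\triangleleft_L\ell\mid x\triangleright\{\ell:s_\ell\}_{\ell\in L}\\
&\mid f(x_1,\dots,x_k)\mid\mathsf{new}\ x\,y\ \mathsf{in}\ (s_1\parallel s_2).
\end{aligned}
$$
Here $\mathsf{or}$ stands for a conditional, and $x\triangleleft_L\ell$ selects the label $\ell$ of an enumeration $L$. The arguments of a call are distinct, and parallel statements share no channel.

A *signature* $(S_1,\dots,S_k)$ for $f$ abbreviates the polymorphic type
$$\forall\kappa_1\cdots\kappa_k.\ (S_1;\kappa_1,\dots,S_k;\kappa_k)\to(\kappa_1,\dots,\kappa_k).$$
The judgement $\Gamma\vdash s\dashv\Gamma'$ gives the channel types before and after $s$, up to $\simeq$. Its axioms are
$$
\begin{gathered}
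\Gamma\vdash\mathsf{done}\dashv\Gamma,\\
\Gamma,x:{!M};T\vdash x!M\dashv\Gamma,x:T,\qquad
\Gamma,x:{?M};T\vdash x?M\dashv\Gamma,x:T,\\
\Gamma,x:\oplus\{k:T_k\}_{k\in L}\vdash x\triangleleft_L\ell\dashv\Gamma,x:T_\ell,\\
\Gamma,(x_i:S_i;T_i)_i\vdash f(x_1,\dots,x_k)\dashv\Gamma,(x_i:T_i)_i,
\end{gathered}
$$
where $(S_i)_i$ is the signature of $f$. Its rules are
$$
\frac{\Gamma\vdash s_1\dashv\Gamma'\quad\Gamma'\vdash s_2\dashv\Gamma''}{\Gamma\vdash s_1;s_2\dashv\Gamma''}
\qquad
\frac{\Gamma\vdash s_1\dashv\Gamma'\quad\Gamma\vdash s_2\dashv\Gamma'}{\Gamma\vdash s_1\ \mathsf{or}\ s_2\dashv\Gamma'}
$$
$$
\frac{\Gamma,x:T_\ell\vdash s_\ell\dashv\Gamma'\quad(\ell\in L)}{\Gamma,x:\&\{\ell:T_\ell\}_{\ell\in L}\vdash x\triangleright\{\ell:s_\ell\}_{\ell\in L}\dashv\Gamma'}
$$
$$
\frac{\Gamma_1,x:T\vdash s_1\dashv\Gamma_1',x:\mathsf{skip}\qquad\Gamma_2,y:\bar T\vdash s_2\dashv\Gamma_2',y:\mathsf{skip}}{\Gamma_1,\Gamma_2\vdash\mathsf{new}\ x\,y\ \mathsf{in}\ (s_1\parallel s_2)\dashv\Gamma_1',\Gamma_2'}
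$$
In the last rule, $\Gamma_2$ holds the channels other than $y$ that occur free in $s_2$.

**Definition 7.1 (Typability).** A *typing* gives each definition $f(x_1,\dots,x_k)=s$ a signature $(S_i)_i$ and a derivation of $(x_i:S_i)_i\vdash s\dashv(x_i:\mathsf{skip})_i$. It is *terminating* if all types in it are terminating.

Every call, including a recursive one, chooses its own continuations $T_i$. This is the polymorphic recursion needed for the tree protocol.

### 7.2. Type inference

**Theorem 7.2 (Terminating types).** *The existence of a terminating typing is NP-hard and in PSPACE. When such a typing exists, one can be computed.*

*Proof.* Introduce an unknown for each signature component. For each statement occurrence $s$ and each channel $x$ in its context, introduce unknowns $\mathit{in}(s,x)$ and $\mathit{out}(s,x)$. The rules are syntax-directed and translate into equations as follows.

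- A send gives $\mathit{in}(s,x)\doteq{!M}\,\mathit{out}(s,x)$. A receive is analogous.
- A selection of $\ell$ gives $\mathit{in}(s,x)\doteq\sum_{k\in L}(\oplus k)\,\xi_k$, where $\xi_\ell=\mathit{out}(s,x)$ and the other $\xi_k$ are fresh.
- A branching gives $\mathit{in}(s,x)\doteq\sum_{\ell\in L}(\&\ell)\,\mathit{in}(s_\ell,x)$.
- A call gives $\mathit{in}(s,x_i)\doteq S_i\,\mathit{out}(s,x_i)$.
- A channel creation gives $\mathit{in}(s_2,y)\doteq\overline{\mathit{in}(s_1,x)}$.

Every remaining condition equates an unknown with another unknown or with $\varepsilon$. The system is deterministic and has polynomial size.

A terminating typing gives a terminating solution. Conversely, a terminating solution yields, by Theorems 5.2 and 5.1, a solution in a normed simple grammar. Each of its nonterminals offers the terminals of one choice equation, or their duals. Its words therefore denote terminating session types, which form a typing. Theorem 1.1 gives the upper bound. After a positive answer, we find a solution of a word system by enumeration and read off the typing.

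For hardness, take word equations $u_k=v_k$ over two constants. Translate the constants to $x!\mathsf{int}$ and $x!\mathsf{bool}$. Translate each variable $X$ to a call of a procedure $p_X(x)=p_X(x)$, which admits every signature. For each equation, add a procedure with body $s_{u_k}\ \mathsf{or}\ s_{v_k}$, where $s_u$ is the translation of $u$. A typing exists exactly when the signatures can be chosen to satisfy the equations. By Lemma 3.2, a terminating solution gives a solution in words, by erasing all primes other than the two messages. The converse is immediate. ∎

**Theorem 7.3 (Arbitrary types).** *The existence of a typing is undecidable, even when every procedure uses one channel and no channels are created.*

*Proof.* Read the terminals of Section 6 as $\&$-labels. For a word $\alpha=N_1\cdots N_k$, let $s_\alpha$ be $p_{N_1}(x);\cdots;p_{N_k}(x)$, with $s_\varepsilon=\mathsf{done}$. Take the program
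$$
\begin{aligned}
p_N(x)&=x\triangleright\{a:s_\alpha\}_{N\xrightarrow{a}\alpha}\quad\text{for each nonterminal }N,\\
u(x)&=u(x),\\
m_1(x)&=(u(x);s_A)\ \mathsf{or}\ s_\gamma,\\
m_2(x)&=(u(x);s_B)\ \mathsf{or}\ s_\delta.
\end{aligned}
$$
A sequence of calls takes $T$ to $\mathsf{skip}$ exactly when $T$ is equivalent to the composition of their signatures. By Proposition 2.4, the signature of $p_N$ must therefore denote $N$, and this signature is valid. The definition of $u$ admits every signature $\xi$.

So the program is typable exactly when $\xi A\sim\gamma$ and $\xi B\sim\delta$ have a solution in session types. The solution in Lemma 6.3 is a session type, and Lemma 6.2 excludes all processes. A decision procedure would thus separate the two inseparable sets of inputs. ∎

Theorems 7.2 and 7.3 together prove Theorem 1.3. Annotating every function does not remove the undecidability if type arguments are left implicit.

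**Corollary 7.4 (Implicit type arguments).** *There are fixed session types $A,B,U$ with the following property. Given a session type $T$, it is undecidable whether some instance of*
$$\forall\xi.\ (\xi;A)\to(\xi;B)\to\mathsf{unit}$$
*has argument types equivalent to $T$ and $U$.*

*Proof.* Take the types denoted by $A$, $B$, $\delta$ and $\gamma$, and apply Lemmas 6.2 and 6.3. ∎

## 8. Conclusion

For terminating processes, unification modulo bisimilarity reduces to word equations. This gives a complete inference procedure for terminating session types in our calculus. For unrestricted types, no algorithm can always decide whether a single missing type argument exists.

The results have three limits. First, we do not close the gap between NP and PSPACE. By Theorem 5.4, an NP upper bound would give one for word equations. Second, our calculus is first-order, has base-type messages, and is polymorphic only in continuations. Third, we do not address the two complexity questions on bisimilarity raised in [19].

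The solutions built in Section 6 can terminate along some branches but lose that ability along others. This suggests an intermediate class, in which non-terminating types are allowed but every type of finite norm is terminating. It includes servers that repeat a terminating transaction forever. We leave open whether unification is decidable for this class.
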